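\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbf T}
\newcommand{\hT}{\widehat{\mathbf T}}
\newcommand{\Jpp}{J_{\mathrm{pp}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D_\mu}
\newcommand{\cE}{\mathcal E}
\newcommand{\Fb}{\mathcal F_{\mathrm b}}
\newcommand{\hd}{\mathcal H^1}
\newcommand{\LD}{\mathrm{LD}^-_n}
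\newcommand{\Reg}{\mathrm{Reg}_n}
\newcommand{\tg}{\mathbf t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\dpe}{\coloneqq}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Pgrad}{P-grad}

\title{A short proof of the large deviation principle at speed $n$\\
for the random metric in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hT_n$ be the first-passage metric of the box $[0,n]^d$, rescaled to the unit cube. Verges proved that $\hT_n$ satisfies a large deviation principle at speed $n$ when the edge weights have all their exponential moments, and found three formulas for the rate function. We give a short proof of these results, and of the companion estimate for the events $\{\hT_n\le D+\eps\}$, under the original assumptions. A single BK estimate on families of edge-disjoint paths yields both the upper bound on probabilities and the existence of geodesics of bounded length for metrics of finite rate. The rate function is built as the total mass of a measure, so that its strict monotonicity is almost immediate. The proof needs neither truncated metrics nor concentration inequalities.
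\end{abstract}

\section{Introduction}

\subsection{Framework}

\subsubsection{First-passage percolation}
Let us recall the model of Hammersley and Welsh \cite{HW}, for which \cite{ADH} is a general reference. Fix $d\ge2$ and give the nearest-neighbour edges of $\Z^d$ independent weights $\tau_e$, distributed as a variable $\tau\ge0$ with law $\nu$. Let $a$ be the smallest point of the support of $\nu$. The passage time $\tau(\pi)$ of a discrete path $\pi$ is the sum of the weights of its edges. For $v,w\in\Z^d$, let $\T(v,w)$ be the infimum of $\tau(\pi)$ over the paths from $v$ to $w$. When only paths inside a set $A$ are allowed we write $\T_A$, and we abbreviate $\T_n\dpe\T_{[0,n]^d}$.

The following two assumptions are in force throughout the paper:
\begin{gather}
 \nu(\{0\})<p_c(\Z^d), \tag{SubC}\label{subc}\\
 \E\big[\min(\tau_1,\dots,\tau_d)^{d+\xi}\big]<\infty\quad\text{for some }\xi>0. \tag{StrongShape}\label{shape}
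\end{gather}
Here $p_c(\Z^d)$ is the bond percolation threshold and the $\tau_i$ are independent copies of $\tau$. Where we say so, we strengthen \eqref{shape} to
\begin{equation}
 \E\big[e^{\lambda\tau}\big]<\infty\quad\text{for all }\lambda>0. \tag{Moment}\label{moment}
\end{equation}
By \eqref{shape}, $\Pb(\tau>t)^d=O(t^{-d-\xi})$, so $\E[\tau^p]<\infty$ for some $p\in(1,2]$. It is then classical (\cite[Chapter~2]{ADH}, \cite{Kes}) that there is a norm $\mu$ on $\R^d$, the \emph{time constant}, such that
\begin{equation}\label{eq:mu}
 \E\,|\T(0,v)-\mu(v)|=o(|v|)\qquad\text{as }|v|\to\infty,\ v\in\Z^d .
\end{equation}

\subsubsection{Aim of the paper}
We study the random pseudometric on $X\dpe[0,1]^d$ given by
\[
 \hT_n(x,y)\dpe\tfrac1n\T_n(\fl{nx},\fl{ny}).
\]
The lower tail of one of its values is governed by the \emph{elementary rate function}
\begin{equation}\label{eq:Jpp}
 \Jpp(y-x,\zeta)=\lim_{n\to\infty}-\tfrac1n\log\Pb\big(\hT_n(x,y)\le\zeta\big),\qquad x,y\in X,\quad \zeta>a\|y-x\|_1 .
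\end{equation}
One extends $\Jpp(x,\zeta)$ to $\R^d\times[0,\infty)$ by positive homogeneity, by its right limit at $\zeta=a\|x\|_1$, and by $+\infty$ for smaller $\zeta$.

Verges \cite{Ver} showed that this function determines the large deviations of the whole of $\hT_n$ at speed $n$. Our purpose is to give a simpler proof of the two main theorems of that paper. No result of \cite{Ver} is assumed. In particular, the existence of the limit \eqref{eq:Jpp} is proved in Section~\ref{sec:pp}, under our standing assumptions.

\subsection{Main theorems}

\subsubsection{The limit space}
Let $\Fb$ be the space of bounded functions on $X^2$, with the supremum norm $\|\cdot\|$ and the pointwise order. We regard $\mu$ as the metric $(x,y)\mapsto\mu(y-x)$. For a pseudometric $D$ on $X$, let $\cP_D$ be the set of pseudometrics $D'\le D$.

Let $D\in\cP_\mu$ and let $\gamma:[0,T]\to X$ be a Lipschitz path. Its \emph{$D$-length} $D(\gamma)$ is the supremum of $\sum_iD(\gamma(t_i),\gamma(t_{i+1}))$ over the subdivisions of $[0,T]$. It is a \emph{$D$-geodesic} if $D(\gamma)=D(\gamma(0),\gamma(T))$, and an \emph{arc} if it is injective and $T>0$. Its \emph{metric derivative}, which exists almost everywhere, and its \emph{cost} are
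\[
 |\dot\gamma|_D(t)\dpe\lim_{h\to0}\frac{D(\gamma(t),\gamma(t+h))}{|h|},
 \qquad
 \cost_D(\gamma)\dpe\int_0^T\Jpp\big(\gamma'(t),|\dot\gamma|_D(t)\big)\dd t .
\]
The \emph{gradient by paths} of $D$ at $z\in X$ in the direction $u$ is
\[
 (\Pgrad D)_z(u)\dpe\inf\Big\{\liminf_{h\downarrow0}\tfrac1hD(\gamma|_{[0,h]})\ :\ \gamma\text{ Lipschitz path in }X,\ \gamma(0)=z,\ \gamma'(0)=u\Big\}.
\]
It is infinite if $u$ points out of $X$, and we set $\Jpp(u,\infty)\dpe0$.

\begin{Definition}
A pseudometric $D\in\cP_\mu$ belongs to $\cD$ if, for some $L<\infty$, any two points of $X$ are joined by a $D$-geodesic of Euclidean length at most $L$.
\end{Definition}

\begin{Definition}\label{def:hw}
A \emph{highway network} for $D\in\cD$ is a countable family $(\sigma_k)$ of pairwise disjoint $D$-geodesic arcs with the following property: if $D'\in\cP_\mu$ satisfies $D'\le D$ on $\sigma_k\times\sigma_k$ for every $k$, then $D'\le D$.
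\end{Definition}

\begin{Remark}
In \cite{Ver} one asks instead that $D_K\to D$, where $D_0\dpe\mu$ and
\[
 D_{K+1}(x,y)\dpe D_K(x,y)\wedge\min_{z,z'\in\sigma_{K+1}}\big(D_K(x,z)+D(z,z')+D_K(z',y)\big).
\]
By induction, any $D'$ as in Definition~\ref{def:hw} lies below every $D_K$. Our definition therefore covers all the highway networks of \cite{Ver}.
\end{Remark}

\subsubsection{Result statements}
For $D\in\cP_\mu$ and $\eps>0$, let $\LD(D,\eps)\dpe\{\hT_n\le D+\eps\}$ and
\[
 \underline J^-(D)\dpe\sup_{\eps>0}\,\liminf_{n\to\infty}-\tfrac1n\log\Pb\big(\LD(D,\eps)\big),
 \qquad
 \overline J^-(D)\dpe\sup_{\eps>0}\,\limsup_{n\to\infty}-\tfrac1n\log\Pb\big(\LD(D,\eps)\big).
\]
The next two statements are Theorems~1.7 and~1.10 of \cite{Ver}.

\begin{Theorem}\label{thm:mon}
Assume \eqref{subc} and \eqref{shape}, and let $D\in\cD$. Then $\underline J^-(D)$ and $\overline J^-(D)$ have a common value $J^-(D)$. Highway networks for $D$ exist, and if $(\sigma_k)$ is any of them,
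\begin{align}
 J^-(D)&=\sum_k\cost_D(\sigma_k) \label{eq:F1}\\
 &=\sup\Big\{\sum_k\cost_D(\gamma_k)\ :\ (\gamma_k)\text{ pairwise disjoint arcs}\Big\} \label{eq:F2}\\
 &=\int_X\ \sup_{|u|=1}\Jpp\big(u,(\Pgrad D)_z(u)\big)\,\hd(\mathrm dz). \label{eq:F3}
\end{align}
In \eqref{eq:F2} one may use either finite or countable families. Finally, if $J^-(D)<\infty$, then $J^-(D')>J^-(D)$ for every $D'\in\cD$ with $D'\le D$ and $D'\ne D$.
\end{Theorem}

\begin{Theorem}\label{thm:main}
Assume \eqref{subc} and \eqref{moment}. Let $J\dpe J^-$ on $\cD$ and $J\dpe\infty$ on $\Fb\setminus\cD$. Then $J$ has compact sublevel sets, and for every Borel set $A\subseteq\Fb$,
\[
 \inf_{\overline A}J\le\liminf_{n\to\infty}-\tfrac1n\log\Pb(\hT_n\in A)
 \le\limsup_{n\to\infty}-\tfrac1n\log\Pb(\hT_n\in A)\le\inf_{\mathring A}J .
\]
\end{Theorem}

\subsection{Related works}

\paragraph{Large deviations for the point-point time.}
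Exponential decay of the lower tail along an axis is due to Grimmett and Kesten \cite{GK,Kes}, and Ahlberg \cite{Ahl} treated all directions. The block argument in Section~\ref{sec:pp} is a version of theirs. Kesten \cite[Theorem~5.9]{Kes} used parallel corridors to show that the upper tail is superexponential under \eqref{moment}. Appendix~\ref{app} relies on that device, and on the disjoint detours of Cox and Durrett \cite{CD}.

\paragraph{Large deviations at the metric level.}
A principle at speed $n^d$ for $\hT_n$ was obtained in \cite{Vernd}. Analogues of Theorem~\ref{thm:main} are known for the directed landscape, by Das, Dauvergne and Vir\'ag \cite{DDV}, and for last-passage percolation, by Agarwal \cite{Aga}. In \cite{DDV}, metrics of finite rate are encoded by measures on countably many paths, and strict monotonicity is read from this encoding. Our cost measure is in the same spirit. These directed models have independent increments in time, which is not available here.

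\paragraph{The original proof.}
We keep the general plan of \cite{Ver}: bound $\Pb(\LD(D,\eps))$ from below by positive correlation along highways, bound it from above along disjoint arcs, and pass to two-sided events by strict monotonicity. We also borrow the cutting of a dense family of geodesics into highways, the stopped geodesics in the proof of Lemma~\ref{lem:collect}, and the identity \eqref{eq:tangent}.

\subsection{Outline of the proofs}
Section~\ref{sec:top} contains the deterministic facts we need. In Section~\ref{sec:pp} we define $\Jpp$ at once on its whole domain, by specifying its epigraph. Theorems~\ref{thm:mon} and~\ref{thm:main} are proved in Sections~\ref{sec:mon} and~\ref{sec:ldp}. Three changes account for most of the simplification.

The first is to give each discrete path an \emph{energy}, namely the value of $\Jpp$ at its displacement and passage time. By the BK inequality, the probability that some $R$ edge-disjoint paths have total energy at least $ns$ is at most $e^{-ns+o(n)}$ (Lemma~\ref{lem:BK}). The rest of the upper bound on $\Pb(\LD(D,\eps))$ is deterministic: on this event we exhibit such paths (Lemma~\ref{lem:collect}). They need not be joined together, so the hubs of \cite{Ver} and the accompanying exceptional events disappear. The same estimate shows that metrics of finite rate belong to $\cD$ (Lemma~\ref{lem:geo}), with no bound on the number of edges of discrete geodesics.

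The second is to take all our compactness from the inequality $\hT_n\le\mu+\eps$, which fails with superexponentially small probability under \eqref{moment}. This replaces the truncated and interpolated metrics, the exponentially good approximations and the greedy lattice animal estimate of \cite{Ver}.

The third is to define the candidate rate as the mass of a measure $\kappa_D$ that is monotone in $D$. Strict monotonicity then takes a few lines. In \cite{Ver} it is deduced from \eqref{eq:F3}, whereas here \eqref{eq:F3} comes last and is not needed for the large deviation principle.

\subsection{Notations and conventions}
We write $|\cdot|$ for the Euclidean norm, $B(z,r)$ for its balls and $\hd$ for the one-dimensional Hausdorff measure. Floors of vectors are taken coordinatewise. In set operations a path stands for its image. The \emph{displacement} $\Delta\gamma$ of a path, discrete or not, is its last point minus its first point. Besides \eqref{eq:mu}, we use the following classical results.

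\paragraph{Correlation inequalities.}
\emph{Harris' inequality} \cite{Har} states that $\Pb(\bigcap_iA_i)\ge\prod_i\Pb(A_i)$ for finitely many events that are decreasing in the weights. The \emph{BK inequality} (\cite{BK}; see \cite[Section~6]{AGH} for real weights) concerns Borel events $A_1,\dots,A_R$ that depend on finitely many edges. It bounds by $\prod_i\Pb(A_i)$ the probability that there are disjoint sets of edges $E_1,\dots,E_R$ such that, for each $i$, the weights on $E_i$ force $A_i$ whatever the other weights are.

\paragraph{Measure theory.}
For $D\in\cP_\mu$ and a Lipschitz path $\gamma$, the metric derivative exists almost everywhere and
\begin{equation}\label{eq:length}
 D(\gamma|_{[s,t]})=\int_s^t|\dot\gamma|_D .
\end{equation}
This is \cite[Theorem~4.1.6]{AT}, applied in the metric quotient of $(X,D)$. For an arc $\gamma$ and a Borel function $g\ge0$, the area formula \cite[Section~5.1]{KP} reads
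\begin{equation}\label{eq:area}
 \int_\gamma g\dd\hd=\int_0^Tg(\gamma(t))\,|\gamma'(t)|\dd t .
\end{equation}
The last result serves only for \eqref{eq:F3}. If $\kappa$ is a finite Borel measure on $\R^d$ and $A$ is a Borel set with $\kappa(A)=0$, then by \cite[Theorem~2.56]{AFP},
\begin{equation}\label{eq:density}
 \kappa(B(z,r))=o(r)\quad\text{as }r\to0,\qquad\text{for $\hd$-almost every }z\in A .
\end{equation}

\section{Topological preliminaries}\label{sec:top}

\subsection{Compactness}

\begin{Lemma}\label{lem:compact}
\begin{enumerate}[(i)]
\item If $D_k$ are pseudometrics on $X$ with $D_k\le\mu+\eps_k$ and $\eps_k\to0$, then a subsequence converges uniformly to an element of $\cP_\mu$.
\item Let $D\in\cP_\mu$. Then $\cP_D$ is compact, and for every open set $U\supseteq\cP_D$ there is $\delta>0$ such that $\LD(D,\delta)\subseteq\{\hT_n\in U\}$ for all $n$.
\end{enumerate}
\end{Lemma}
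\begin{proof}
We have $|D_k(x,y)-D_k(x',y')|\le\mu(x-x')+\mu(y-y')+2\eps_k$. A subsequence that converges on a countable dense subset of $X^2$ is therefore uniformly Cauchy. This gives (i) and the compactness of $\cP_D$. If no $\delta$ were suitable in (ii), there would be pseudometrics $D_k\le D+1/k$ outside $U$, and (i) would give a point of $\cP_D\setminus U$.
\end{proof}

\subsection{Arcs and networks}

\begin{Lemma}\label{lem:arcs}
\begin{enumerate}[(i)]
\item Let $D\in\cP_\mu$. A Lipschitz path $\gamma$ with $\Delta\gamma\ne0$ contains an arc with the same endpoints and with $D$-length at most $D(\gamma)$.
\item Given arcs $\gamma_1,\gamma_2,\dots$, there are countably many pairwise disjoint subarcs of them that cover $\hd$-almost all of $\bigcup_k\gamma_k$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Consider the $1$-Lipschitz paths in the image of $\gamma$ with the same endpoints and with $D$-length at most $D(\gamma)$. The $D$-length is lower semicontinuous under uniform convergence, so by the Arzel\`a--Ascoli theorem one of these paths has minimal duration. It is injective, since a loop could be cut out.

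(ii) The set of $t$ such that $\gamma_k(t)\notin\gamma_1\cup\dots\cup\gamma_{k-1}$ is relatively open. Up to a null set, it is a countable disjoint union of nondegenerate closed intervals. Restrict $\gamma_k$ to these intervals.
\end{proof}

We call \emph{network} a countable union of arcs. On a network, ``almost everywhere'' refers to $\hd$. Let $D\in\cP_\mu$ and let $\gamma$ be an arc. A point $z=\gamma(t)$, with $0<t<T$, is \emph{regular} if $\gamma'(t)$ exists and is nonzero, and if $|\dot\gamma|_D(t)$ exists and is the derivative of $s\mapsto D(\gamma|_{[0,s]})$ at $t$. By \eqref{eq:length} and \eqref{eq:area}, almost every point of $\gamma$ is regular. At such a point we set
\[
 \tg(z)\dpe\frac{\gamma'(t)}{|\gamma'(t)|},\qquad \rho_D(z)\dpe\frac{|\dot\gamma|_D(t)}{|\gamma'(t)|}\le\mu(\tg(z)).
\]
Since $\gamma^{-1}$ is continuous, as $z'\to z$ in $\gamma\setminus\{z\}$,
\begin{equation}\label{eq:local}
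 \frac{z'-z}{|z'-z|}\ \text{ accumulates only at }\pm\tg(z),
 \qquad\text{and}\qquad
 \frac{D(z,z')}{|z'-z|}\to\rho_D(z).
\end{equation}
Two arcs thus give the same $\pm\tg$ and $\rho_D$ at each common regular point that is not isolated in their intersection, and isolated points are countable. Hence \emph{$\pm\tg$ and $\rho_D$ are defined almost everywhere on any network, independently of the arcs used to compute them}. By \eqref{eq:length} and \eqref{eq:area}, every arc satisfies
\begin{equation}\label{eq:rho}
 D(\gamma)=\int_\gamma\rho_D\dd\hd .
\end{equation}

\begin{Lemma}\label{lem:hw}
Every $D\in\cD$ has a highway network.
\end{Lemma}
\begin{proof}
Using Lemma~\ref{lem:arcs}(i), join each pair of distinct rational points of $X$ by a $D$-geodesic arc. Apply Lemma~\ref{lem:arcs}(ii) to these arcs and call $(\sigma_k)$ the resulting subarcs, which are again geodesics. Let $D'\in\cP_\mu$ satisfy $D'\le D$ on each $\sigma_k\times\sigma_k$. By \eqref{eq:local}, $\rho_{D'}\le\rho_D$ almost everywhere on each $\sigma_k$, hence on each of the original arcs. By \eqref{eq:rho}, $D'\le D$ at rational pairs, and then everywhere by continuity.
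\end{proof}

\section{Elementary rate function}\label{sec:pp}

This section constructs $\Jpp$ and collects its properties.

\begin{Proposition}\label{prop:pp}
There is a function $\Jpp:\R^d\times[0,\infty)\to[0,\infty]$ with the following properties.
\begin{enumerate}[(i)]
\item It is lower semicontinuous, subadditive and positively homogeneous, hence convex. It is even in its first variable and nonincreasing in its second.
\item For $v,w\in\Z^d$ and $t\ge0$, $\ \Pb(\T(v,w)\le t)\le\exp(-\Jpp(w-v,t))$.
\item For $x,y\in X$, $\zeta\ge0$ and $\eps>0$, $\ \limsup_n-\frac1n\log\Pb(\hT_n(x,y)\le\zeta+\eps)\le\Jpp(y-x,\zeta)$.
\item $\Jpp(x,\zeta)=0$ if and only if $\zeta\ge\mu(x)$.
\end{enumerate}
It is the function described in \eqref{eq:Jpp}, with the extension given there.
\end{Proposition}

We record two consequences of (i) and (iv). The function $\Jpp(x,\zeta)+\zeta$ has a positive minimum on the compact set $\{|x|=1,\ \zeta\le1\}$. By homogeneity there is $c>0$, fixed from now on, such that
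\begin{equation}\label{eq:coercive}
 \Jpp(x,\zeta)\ge c|x|-\zeta\qquad\text{for all }x,\zeta .
\end{equation}
Also, by convexity,
\begin{equation}\label{eq:strict}
 \Jpp(x,\zeta')>\Jpp(x,\zeta)\qquad\text{if }\zeta'<\zeta\le\mu(x)\text{ and }\Jpp(x,\zeta)<\infty .
\end{equation}

The moment assumptions enter through the next lemma. Its proof, in Appendix~\ref{app}, does not depend on the other sections.

\begin{Lemma}\label{lem:upper}
For every $\eps>0$, $\Pb(\LD(\mu,\eps))\to1$. Under \eqref{moment}, $-\frac1n\log\Pb(\LD(\mu,\eps)^{\mathrm c})\to\infty$.
\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{prop:pp}]
\emph{Construction, and proof of (i) and (ii).} Let
\[
 G\dpe\big\{(v,t,s)\in\Z^d\times[0,\infty)^2\ :\ \Pb(\T(0,v)\le t)\ge e^{-s}\big\}.
\]
Harris' inequality, stationarity and the triangle inequality give $G+G\subseteq G$. The set $\bigcup_{m\ge1}G/m$ is then stable under sums and positive rational multiples, so its closure $C$ is a convex cone. This cone is invariant under $v\mapsto-v$ and contains $\{0\}\times[0,\infty)^2$. Let $\Jpp$ be the function whose epigraph is $C$. Then (i) holds, and (ii) follows from $G\subseteq C$.

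\emph{Proof of (iii).} Suppose that $s\dpe\Jpp(y-x,\zeta)$ is finite. Let $x',y'$ be the images of $x,y$ under the homothety of ratio $\theta<1$ about the centre of $X$. Then $(y'-x',\theta\zeta,\theta s)\in C$. Take $\theta$ close to $1$ and approximate this triple by an element of some $G/m$. We obtain $m\ge1$ and $v\in\Z^d$ such that $x'$ and $y''\dpe x'+v/m$ are interior to $X$, and
\[
 \mu(x-x')+\mu(y-y'')<\eps,\qquad \Pb\big(\T(0,v)<m(\zeta+\eps)\big)>e^{-m(s+\eps)} .
\]
Let $Y(w)\dpe\T_{w+[-\ell,\ell]^d}(w,w+v)$. As $\ell\to\infty$, $Y(0)$ decreases to $\T(0,v)$, so we may fix $\ell$ such that the last inequality holds for $Y(0)$. For large $n$, by Harris' inequality and Lemma~\ref{lem:upper}, the events
\[
 \LD(\mu,\eps)\qquad\text{and}\qquad\big\{Y(\fl{nx'}+iv)<m(\zeta+\eps)\big\},\quad0\le i<\fl{n/m},
\]
occur together with probability at least $\frac12e^{-n(s+\eps)}$, and all the boxes involved lie in $[0,n]^d$. The ends of this chain of boxes, divided by $n$, tend to $x'$ and $y''$. On these events the triangle inequality thus gives $\hT_n(x,y)\le\zeta+4\eps$ for large $n$. Therefore
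\[
 \limsup_{n\to\infty}-\tfrac1n\log\Pb\big(\hT_n(x,y)\le\zeta+4\eps\big)\le s+\eps .
\]
The left-hand side is nonincreasing in $\eps$, and (iii) follows.

\emph{Proof of (iv).} If $\zeta\ge\mu(x)$ and $\eps>0$, then $(\fl{nx},n(\zeta+\eps),1)\in G$ for large $n$ by \eqref{eq:mu}. Hence $(x,\zeta,0)\in C$.

For the converse, note first that $\|\hT_n-\mu\|\to0$ in probability. Indeed, with high probability $\hT_n\le\mu+\eps$ everywhere, and $\hT_n\ge\mu-\eps$ on the pairs of a fixed finite $\eps$-net for $\mu$, by \eqref{eq:mu}. The triangle inequality then gives $\hT_n\ge\mu-7\eps$ everywhere.

Let $\zeta<\mu(x)$ and choose $\eps\in(0,1)$ with $\zeta<(1-\eps)^2\mu(x)$. Take $0<\alpha\le\beta$ with $\alpha\|\cdot\|_\infty\le\mu\le\beta\|\cdot\|_\infty$, and let $\eta\dpe\eps\alpha/\beta$. Given an integer $r$, a \emph{step} is a self-avoiding path stopped on first reaching $\|\cdot\|_\infty$-distance $r$ from its starting point. A step $\pi$ is \emph{quick} if $\tau(\pi)\le(1-\eps)\mu(\Delta\pi)$. Let $p_r$ be the probability that a quick step starts in a given cell $rz+[0,r)^d$, $z\in\Z^d$. Steps from $[r,2r)^d$ stay in $[0,3r]^d$, so
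\[
 p_r\le\Pb\big(\|\hT_{3r}-\mu\|\ge\eps\alpha/3\big)\xrightarrow[r\to\infty]{}0 .
\]
Fix $r$ with $2\cdot3^dp_r^{\eta}\le\frac12$. Let $Q_K$ be the event that some self-avoiding path from $0$ consists of $K$ steps, at least $\eta K$ of them quick. There are at most $3^{dK}$ choices for the starting cells and $2^K$ for the set of quick steps, so the BK inequality gives $\Pb(Q_K)\le2^{-K}$.

A self-avoiding path from $0$ to $v$ consists of $K>\|v\|_\infty/r-1$ steps $\pi_i$ and an incomplete one, and $\sum_i\mu(\Delta\pi_i)\ge\mu(v)-\beta r$. Outside $Q_K$ the quick steps contribute at most $\eta K\beta r=\eps K\alpha r$ to this sum, hence at most a fraction $\eps$ of it. Consequently
\[
 \Pb\Big(\T(0,v)<(1-\eps)^2\big(\mu(v)-\beta r\big)\Big)\le\sum_{K>\|v\|_\infty/r-1}2^{-K}\le2^{\,2-\|v\|_\infty/r}.
\]
By homogeneity we may assume that $x$ is a difference of two points of $X$. Then (iii) gives $\Jpp(x,\zeta)\ge\|x\|_\infty(\log2)/r>0$.

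\emph{Identification with \eqref{eq:Jpp}.} For $b>a$ and $v$ a neighbour of $0$, we have $(v,b,-\log\nu([0,b]))\in G$. So the convex function $\Jpp(x,\cdot)$ is finite, hence continuous, on $(a\|x\|_1,\infty)$. Now (i)--(iii) and $\T\le\T_n$ give \eqref{eq:Jpp}. The value at $\zeta=a\|x\|_1$ is the right limit by (i). The value at smaller $\zeta$ is infinite because $t\ge a\|v\|_1$ on $G$.
\end{proof}

\section{Monotone rate function}\label{sec:mon}

We now prove Theorem~\ref{thm:mon}. For $D\in\cP_\mu$ and a Borel set $A\subseteq X$, let
\[
 \kappa_D(A)\dpe\sup_{\Gamma\text{ network}}\ \int_{A\cap\Gamma}\Jpp(\tg,\rho_D)\dd\hd .
\]
A union of two networks is a network, so this is the supremum of a directed family of measures. It is therefore a measure, which we call the \emph{cost measure} of $D$. On every network it has density $\Jpp(\tg,\rho_D)$ with respect to $\hd$. By \eqref{eq:area} and homogeneity, and because $|\dot\gamma|_D$ vanishes wherever $\gamma'$ does,
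\begin{equation}\label{eq:cost}
 \kappa_D(\gamma)=\cost_D(\gamma)\qquad\text{for every arc }\gamma .
\end{equation}
In particular the cost of an arc does not depend on its parametrization.

\begin{Proposition}\label{prop:ub}
If $(\sigma_k)$ is a highway network for $D\in\cD$, then $\overline J^-(D)\le\sum_k\kappa_D(\sigma_k)$.
\end{Proposition}

\begin{Proposition}\label{prop:lb}
For every $D\in\cP_\mu$, $\ \underline J^-(D)\ge\kappa_D(X)$.
\end{Proposition}

Both use the following comparison between $\kappa_D$ and $\Jpp$.

\begin{Lemma}\label{lem:kappa}
Let $D\in\cP_\mu$.
\begin{enumerate}[(i)]
\item Every Lipschitz path $\gamma$ satisfies $\Jpp(\Delta\gamma,D(\gamma))\le\kappa_D(\gamma)$.
\item With suprema over finite families of pairwise disjoint arcs,
\[
 \kappa_D(X)=\sup\sum_k\kappa_D(\gamma_k)=\sup\sum_k\Jpp\big(\Delta\gamma_k,D(\gamma_k)\big).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mon}, except \eqref{eq:F3}]
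Highway networks exist by Lemma~\ref{lem:hw}. For any of them, the two propositions give
\begin{equation}\label{eq:chain}
 \kappa_D(X)\le\underline J^-(D)\le\overline J^-(D)\le\sum_k\kappa_D(\sigma_k)\le\kappa_D(X).
\end{equation}
Thus $J^-(D)=\kappa_D(X)$, and \eqref{eq:F1} and \eqref{eq:F2} follow from \eqref{eq:cost} and Lemma~\ref{lem:kappa}(ii).

Suppose that $\kappa_D(X)<\infty$, and let $D'\in\cD$ with $D'\le D$ and $D'(x,y)<D(x,y)$ for some $x,y$. On every network $\rho_{D'}\le\rho_D$ almost everywhere, so $\kappa_{D'}\ge\kappa_D$. Let $\sigma$ be a $D'$-geodesic arc from $x$ to $y$. Then $D'(\sigma)<D(\sigma)$, so by \eqref{eq:rho} we have $\rho_{D'}<\rho_D$ on a subset of $\sigma$ of positive length. By \eqref{eq:strict}, $\kappa_{D'}(\sigma)>\kappa_D(\sigma)$. Adding the masses of $X\setminus\sigma$ gives $\kappa_{D'}(X)>\kappa_D(X)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
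(i) The left-hand side vanishes if $\Delta\gamma=0$. Otherwise Lemma~\ref{lem:arcs}(i) reduces the claim to arcs. For an arc it is Jensen's inequality, since $(\Delta\gamma,D(\gamma))=\int(\gamma',|\dot\gamma|_D)$.

(ii) The first equality follows from Lemma~\ref{lem:arcs}(ii). For the second, (i) gives one inequality, and for the other it suffices to approximate the cost of one arc $\gamma:[0,1]\to X$. For $P\ge2$ and $0\le p<P$, let $\gamma^{p}$ be its restriction to $[p/P,\,(p+1)/P-P^{-2}]$. These arcs are disjoint, and
\[
 \sum_{p}\Jpp\big(\Delta\gamma^p,D(\gamma^p)\big)=\int_0^1\Jpp\big(P\,\Delta\gamma^{\fl{Pt}},\,P\,D(\gamma^{\fl{Pt}})\big)\dd t .
\]
At each Lebesgue point $t$ of $(\gamma',|\dot\gamma|_D)$, the argument on the right tends to $(\gamma'(t),|\dot\gamma|_D(t))$ as $P\to\infty$. By lower semicontinuity and Fatou's lemma, the lower limit of the sum is at least $\cost_D(\gamma)$.
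\end{proof}

\subsection{Upper bounding the monotone rate function}

\begin{proof}[Proof of Proposition~\ref{prop:ub}]
Fix $\eps>0$. For $P\ge1$, cut each $\sigma_k$ with $k\le P$ into $2^P$ pieces of equal duration, and let $Z_P$ be the set of pairs of endpoints of the pieces. We claim that for some $P$, every pseudometric $D'$ on $X$ such that
\begin{equation}\label{eq:constraints}
 D'\le\mu+4^{-P}\qquad\text{and}\qquad D'(x,y)\le D(x,y)+4^{-P}\ \text{ for all }(x,y)\in Z_P
\end{equation}
satisfies $D'\le D+\eps$. If not, take a counterexample $D'_P$ for each $P$, and a uniform limit point $D'\in\cP_\mu$ of this sequence (Lemma~\ref{lem:compact}). Since $D$ is additive along the geodesic $\sigma_k$, we have $D'_P\le D+2^{-P}$ between any two cut points of $\sigma_k$. Hence $D'\le D$ on $\sigma_k\times\sigma_k$ for every $k$, and so $D'\le D$. This contradicts uniform convergence.

For $D'=\hT_n$, the conditions \eqref{eq:constraints} are finitely many decreasing events. Harris' inequality, Lemma~\ref{lem:upper} and Proposition~\ref{prop:pp}(iii) give
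\[
 \limsup_{n\to\infty}-\tfrac1n\log\Pb\big(\LD(D,\eps)\big)\le\sum_{(x,y)\in Z_P}\Jpp\big(y-x,D(x,y)\big).
\]
The pieces are geodesics and $\kappa_D$ has no atoms, so by Lemma~\ref{lem:kappa}(i) the sum is at most $\sum_k\kappa_D(\sigma_k)$.
\end{proof}

\subsection{Lower bounding the monotone rate function}

The \emph{energy} of a discrete path $\pi$ is
\[
 \cE(\pi)\dpe\Jpp\big(\Delta\pi,\tau(\pi)\big).
\]
Let $W_n^R$ be the largest total energy of a family of at most $R$ pairwise edge-disjoint self-avoiding paths in $[0,n]^d$. Proposition~\ref{prop:lb} follows from two lemmas, the second of which is deterministic.

\begin{Lemma}\label{lem:BK}
For all $R\ge1$ and $s>0$, $\ \Pb(W_n^R\ge ns)\le e^{-ns+O(\log n)}$.
\end{Lemma}

\begin{Lemma}\label{lem:collect}
Let $D\in\cP_\mu$, let $\gamma$ be an arc, and let $\delta>0$ and $s<\Jpp(\Delta\gamma,D(\gamma))$. There are $R\ge1$ and $\eps>0$ such that, for large $n$, the following holds on $\LD(D,\eps)$. Some family of at most $R$ disjoint self-avoiding paths in $[0,n]^d$, all within distance $2\delta n$ of $n\gamma$, has total energy at least $ns$.
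\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lb}]
Let $0<s<\kappa_D(X)$. By Lemma~\ref{lem:kappa}(ii) there are finitely many disjoint arcs $\gamma_k$ and reals $s_k<\Jpp(\Delta\gamma_k,D(\gamma_k))$ with $\sum_ks_k=s$. Choose $\delta$ such that these arcs are more than $4\delta$ apart, and apply Lemma~\ref{lem:collect} to each. The families obtained are mutually disjoint. So for some $R$ and $\eps$, we have $\LD(D,\eps)\subseteq\{W_n^R\ge ns\}$ for large $n$. Lemma~\ref{lem:BK} gives $\underline J^-(D)\ge s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:BK}]
For vertices $v,w$ of the box and an integer $k\ge0$, let
\[
 A(v,w,k)\dpe\big\{\Jpp(w-v,\T_n(v,w))\ge k\big\}.
\]
This event is the increasing union of the events $\{\T_n(v,w)\le t\}$ over those $t$ with $\Jpp(w-v,t)\ge k$. By Proposition~\ref{prop:pp}(ii), its probability is at most $e^{-k}$.

Suppose that $W_n^R\ge ns$. Adding one-vertex paths if necessary, take edge-disjoint paths $\pi_1,\dots,\pi_R$ of total energy at least $ns$, with $\pi_i$ going from $v_i$ to $w_i$. The integers $k_i\dpe\fl{\cE(\pi_i)\wedge ns}$ have sum at least $ns-R$, and the weights on $\pi_i$ force $A(v_i,w_i,k_i)$. A union bound over $(v_i,w_i,k_i)_{i\le R}$ and the BK inequality give
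\[
 \Pb(W_n^R\ge ns)\le\big((n+1)^{2d}(ns+1)\big)^R\,e^{R-ns}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collect}]
Parametrize $\gamma$ by $[0,1]$, with Lipschitz constant $\Lambda$. Fix $R\ge1$ with $cR\delta\ge s+D(\gamma)+1$. By lower semicontinuity, we can then fix an integer $P\ge1$ such that
\begin{equation}\label{eq:choiceP}
 \Jpp\big(x,D(\gamma)+1/P\big)\ge s\qquad\text{whenever }|x-\Delta\gamma|\le R(\Lambda+1)/P .
\end{equation}
Let $\eps\dpe P^{-2}$ and assume that $\LD(D,\eps)$ occurs.

Set $v_p\dpe\fl{n\gamma(p/P)}$ for $0\le p\le P$. For $p<P$, follow a self-avoiding $\T_n$-geodesic from $v_p$ to $v_{p+1}$, stopping early if its distance from $v_p$ reaches $\delta n$, and call the result $\pi_p$. Let $H$ be the graph formed by the paths $\pi_p$ and the vertex $v_P$. For large $n$ it lies within distance $2\delta n$ of $n\gamma$. Its total weight satisfies
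\begin{equation}\label{eq:weightH}
 \sum_{e\in H}\tau_e\le\sum_{p<P}\T_n(v_p,v_{p+1})\le n\big(D(\gamma)+1/P\big).
\end{equation}

Start from $p_1\dpe0$. Given $p_i$, let $H_i$ be the component of $v_{p_i}$ in $H$, let $q_i$ be the largest $q$ with $v_q\in H_i$, and let $p_{i+1}\dpe q_i+1$. Stop at the index $r$ for which $q_r=P$. The $q_i$ are distinct, so the components $H_1,\dots,H_r$ are distinct and hence disjoint.

\emph{Case 1: $r>R$.} For $i\le R$, the path $\pi_{q_i}$ lies in $H_i$ and does not reach $v_{q_i+1}$. It was therefore stopped early, and $|\Delta\pi_{q_i}|\ge\delta n$. By \eqref{eq:coercive} and \eqref{eq:weightH}, these $R$ disjoint paths have total energy at least $cR\delta n-n(D(\gamma)+1)\ge ns$.

\emph{Case 2: $r\le R$.} For $i\le r$, choose a self-avoiding path $\pi'_i$ from $v_{p_i}$ to $v_{q_i}$ in $H_i$. The sum of their displacements is
\[
 nx\dpe v_P-v_0-\sum_{i<r}(v_{q_i+1}-v_{q_i}),
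 \qquad\text{so that}\qquad
 |x-\Delta\gamma|\le R\Big(\frac\Lambda P+\frac{2\sqrt d}{n}\Big).
\]
By subadditivity and monotonicity of $\Jpp$ and by \eqref{eq:weightH}, their total energy is at least $n\Jpp(x,D(\gamma)+1/P)$. For large $n$ this is at least $ns$, by \eqref{eq:choiceP}.
\end{proof}

\subsection{Intrinsic expression}

\begin{proof}[Proof of \eqref{eq:F3}]
Let $F(z)$ be the integrand in \eqref{eq:F3}. At a regular point $z=\sigma(t)$ of an arc $\sigma$,
\begin{equation}\label{eq:tangent}
 (\Pgrad D)_z(\pm\tg(z))=\rho_D(z).
\end{equation}
Indeed, the path $\gamma_\pm(h)\dpe\sigma(t\pm h/|\sigma'(t)|)$ achieves this value. Any other competitor $\gamma$ satisfies $|\gamma(h)-\gamma_\pm(h)|=o(h)$, whence $D(\gamma|_{[0,h]})\ge D(z,\gamma_\pm(h))-o(h)=h\rho_D(z)-o(h)$. So $F\ge\Jpp(\tg,\rho_D)$ almost everywhere on every network. If $\kappa_D(X)=\infty$, then $F$ dominates a Borel function with infinite integral, and we are done.

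Suppose that $\kappa_D(X)<\infty$, and let $\Sigma\dpe\bigcup_k\sigma_k$ for a highway network $(\sigma_k)$. By \eqref{eq:chain}, $\kappa_D(X\setminus\Sigma)=0$. Let $A$ be either $X\setminus\Sigma$ or one of the $\sigma_k$, and let $\kappa$ be the restriction of $\kappa_D$ to $X\setminus A$. By \eqref{eq:density}, $\kappa(B(z,r))=o(r)$ for $\hd$-almost every $z\in A$. Fix such a $z$ and a unit vector $u$. If $A=\sigma_k$, assume further that $z$ is regular and $u\ne\pm\tg(z)$.

Let $\gamma$ be a Lipschitz path in $X$ with $\gamma(0)=z$ and $\gamma'(0)=u$, and write $\gamma_h\dpe\gamma|_{[0,h]}$. For small $h$ we have $\gamma_h\subseteq B(z,2h)$ and $\kappa_D(\gamma_h\cap A)=0$. When $A=\sigma_k$, the latter holds because $\gamma_h\cap\sigma_k=\{z\}$ by \eqref{eq:local}. Lemma~\ref{lem:kappa}(i) now gives
\[
 \Jpp\big(\Delta\gamma_h/h,\ D(\gamma_h)/h\big)\le\kappa(B(z,2h))/h\xrightarrow[h\to0]{}0 .
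\]
By lower semicontinuity and Proposition~\ref{prop:pp}(iv), $\liminf_hD(\gamma_h)/h\ge\mu(u)$. Hence $\Jpp(u,(\Pgrad D)_z(u))=0$.

Together with \eqref{eq:tangent}, this shows that $F=\Jpp(\tg,\rho_D)$ on $\Sigma$ and $F=0$ off $\Sigma$, up to an $\hd$-null set, with the supremum attained. Therefore $\int_XF\dd\hd=\kappa_D(\Sigma)=J^-(D)$.
\end{proof}

\section{Large deviation principle}\label{sec:ldp}

It remains to prove Theorem~\ref{thm:main}. Note that $\hT_n$ is a continuous function of finitely many weights, hence a Borel random element of $\Fb$. For $D\in\Fb$, let
\[
 \underline J(D)\dpe\sup_{\eps>0}\,\liminf_{n\to\infty}-\tfrac1n\log\Pb\big(\|\hT_n-D\|\le\eps\big).
\]

\subsection{Geodesic lengths}

\begin{Lemma}\label{lem:geo}
If $D\in\cP_\mu$ and $\underline J(D)<\infty$, then $D\in\cD$.
\end{Lemma}
\begin{proof}
Fix $s>\underline J(D)$ and let $L\dpe(s+\|D\|+1)/c$. By Lemma~\ref{lem:BK}, for each $k\ge1$ there are $n\ge k$ and a configuration of weights for which
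\[
 \|\hT_n-D\|\le1/k\qquad\text{and}\qquad W_n^k<ns .
\]
Let $D_k$ be the value of $\hT_n$ in this configuration. Given $x,y\in X$, let $\pi$ be a self-avoiding $\T_n$-geodesic from $\fl{nx}$ to $\fl{ny}$ in it. By \eqref{eq:coercive}, any family of at most $k$ edge-disjoint subpaths $\pi_i$ of $\pi$ satisfies
\begin{equation}\label{eq:polygon}
 \sum_i|\Delta\pi_i|\le\big(W_n^k+\tau(\pi)\big)/c<Ln .
\end{equation}
Cut $\pi$ each time its distance from the previous cut point reaches $Ln/k$. By \eqref{eq:polygon} this happens fewer than $k$ times, so there are at most $k$ pieces and \eqref{eq:polygon} applies to all of them together. After division by $n$, the polygon through the endpoints of the pieces has length at most $L$ and sides at most $(L+1)/k$. Parametrize it as a $1$-Lipschitz path $\sigma_k:[0,L]\to X$.

Along a subsequence, $\sigma_k$ converges uniformly to a $1$-Lipschitz path $\sigma$ from $x$ to $y$. Given a subdivision $(t_i)$ of $[0,L]$, let $z_i^k$ be the last vertex of the polygon visited by time $t_i$. These vertices come in order along a geodesic, so $\sum_iD_k(z^k_i,z^k_{i+1})\le D_k(x,y)$. In the limit, $\sum_iD(\sigma(t_i),\sigma(t_{i+1}))\le D(x,y)$. Thus $\sigma$ is a $D$-geodesic of Euclidean length at most $L$.
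\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $s\in\R$, call a Borel set $N\subseteq\Fb$ \emph{$s$-negligible} if $\liminf_n-\frac1n\log\Pb(\hT_n\in N)>s$. A finite union of such sets is $s$-negligible. Moreover $\underline J(D)>s$ if and only if $D$ has an open $s$-negligible neighbourhood. It follows that $\underline J$ is lower semicontinuous and that
\begin{enumerate}[(a)]
\item a compact set on which $\underline J>s$ has an open $s$-negligible neighbourhood.
\end{enumerate}
Under \eqref{moment}, Lemmas~\ref{lem:compact}(ii) and~\ref{lem:upper} also show that
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item a closed set disjoint from $\cP_\mu$ is $s$-negligible for every $s$.
\end{enumerate}
We have $\underline J=\infty$ outside $\cP_\mu$ by (b), and on $\cP_\mu\setminus\cD$ by Lemma~\ref{lem:geo}. On $\cD$ we have $\underline J\ge J^-$ by inclusion of events. Hence $\underline J\ge J$ everywhere.

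\emph{Closed sets.} Let $F$ be closed and $s<\inf_FJ$. By (a), the compact set $F\cap\cP_\mu$ has an open $s$-negligible neighbourhood $N$. By (b), $F\setminus N$ is $s$-negligible, and therefore so is $F$. This proves the first inequality of the theorem.

\emph{Open sets.} Let $V$ be open and $D\in V$, with $s\dpe J(D)<\infty$. By the strict monotonicity in Theorem~\ref{thm:mon}, and because $J=\infty$ off $\cD$, we have $\underline J\ge J>s$ on the compact set $\cP_D\setminus V$. Let $N$ be an open $s$-negligible neighbourhood of this set. Lemma~\ref{lem:compact}(ii), applied to $V\cup N$, gives $\delta>0$ such that
\[
 \Pb(\hT_n\in V)\ge\Pb\big(\LD(D,\delta)\big)-\Pb(\hT_n\in N).
\]
The first term on the right is at least $e^{-ns-o(n)}$ because $\overline J^-(D)=s$, and the second is exponentially smaller. Hence $\limsup_n-\frac1n\log\Pb(\hT_n\in V)\le J(D)$, which proves the last inequality of the theorem.

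\emph{Sublevel sets.} Taking for $V$ the balls around $D$ shows that $\underline J\le J$. So $J=\underline J$ is lower semicontinuous, and its sublevel sets are closed subsets of the compact set $\cP_\mu$. \qed

\appendix
\section{Bound for the upper tail}\label{app}

We prove Lemma~\ref{lem:upper}. Distant points will be joined through one of a linear number of disjoint corridors, so that the law of large numbers suffices in each. Nearby points are handled by the event
\[
 \Reg(\delta,\eps)\dpe\big\{\T_n(v,w)\le\eps n\ \text{ for all vertices $v,w$ of $[0,n]^d$ with }|v-w|\le\delta n\big\},
\]
which grows as $\delta$ decreases.

\begin{Lemma}\label{lem:reg}
Let $\eps>0$.
\begin{enumerate}[(i)]
\item Under \eqref{moment}, for every $s>0$ there is $\delta>0$ such that $\Pb(\Reg(\delta,\eps)^{\mathrm c})\le e^{-ns}$ for large $n$.
\item Under \eqref{shape} alone, there is $\delta>0$ such that $\Pb(\Reg(\delta,\eps))\to1$.
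\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $\delta$ be so small that $\mu\le\eps$ on $B(0,\delta)$. By Lemma~\ref{lem:reg}, it suffices to show that the probability of $\Reg(\delta,\eps)\setminus\LD(\mu,4\eps)$ decays faster than every exponential. Fix a finite set $Z$ of rational interior points of $X$ such that each point of $X$ is within $\delta/4$ of $Z$.

Let $x\ne y$ in $Z$. By \eqref{eq:mu} and dominated convergence, there are integers $m,\ell\ge1$ such that $v\dpe m(y-x)\in\Z^d$ and $Y(w)\dpe\T_{w+[-\ell,\ell]^d}(w,w+v)$ has mean less than $m(\mu(y-x)+\eps)$. Let
\[
 k\dpe\fl{n/m},\qquad S(w)\dpe\sum_{0\le i<k}Y(w+iv),\qquad p_n\dpe\Pb\big(S(0)>n(\mu(y-x)+\eps)\big).
\]
The sequence $(Y(iv))_i$ splits into finitely many i.i.d.\ subsequences, so $p_n\to0$.

Choose $v^\perp\in\Z^d$ orthogonal to $v$ with $|v^\perp|>2\ell\sqrt d$, and let $w_j\dpe\fl{nx}+jv^\perp$ for $0\le j\le\eta n$. The variables $S(w_j)$ depend on disjoint sets of edges. If $\eta>0$ is small and $n$ is large, these edges lie in $[0,n]^d$, and $w_j$ and $w_j+kv$ are within $\delta n/4$ of $nx$ and $ny$ respectively. So, outside an event of probability at most $p_n^{\eta n}$, some $j$ satisfies
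\[
 \T_n(w_j,w_j+kv)\le S(w_j)\le n(\mu(y-x)+\eps).
\]
The bound $p_n^{\eta n}$ decays faster than every exponential, and $Z$ is finite.

Suppose that such a $j$ exists for every pair and that $\Reg(\delta,\eps)$ occurs. Given $x',y'\in X$, choose $x,y\in Z$ within $\delta/4$ of them. For large $n$, if $x=y$ then $\hT_n(x',y')\le\eps$, and otherwise
\[
 \hT_n(x',y')\le\mu(y-x)+3\eps\le\mu(y'-x')+4\eps. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
(i) Each pair under consideration is joined in the box by a fixed self-avoiding path with at most $d\delta n$ edges. Markov's inequality gives, for $\lambda>0$,
\[
 \Pb\big(\Reg(\delta,\eps)^{\mathrm c}\big)\le(n+1)^{2d}\,e^{-\lambda\eps n}\,\E[e^{\lambda\tau}]^{d\delta n}.
\]
Take $\lambda$ large, then $\delta$ small.

(ii) Recall that $\E[\tau^p]<\infty$ for some $p\in(1,2]$. Fix an integer $K>2d/(p-1)$, and $\delta\le1$ with $\delta\,\E[\tau]\le\eps/2$.

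Two neighbours in the box are joined inside it by $d$ edge-disjoint paths with at most three edges each. Their $\T_n$-distance therefore exceeds $\eps n/K$ with probability at most $\big(3\,\Pb(\tau>\eps n/(3K))\big)^d=O(n^{-pd})$. With high probability this happens for no pair of neighbours.

Call an axis-parallel segment with at most $\delta n$ edges \emph{slow} if its passage time exceeds $\eps n$. Setting aside the weights larger than $n$ and applying Chebyshev's inequality, a given segment is slow with probability at most
\[
 n\,\Pb(\tau>n)+\frac{4n\,\E[\tau^2\mathbf 1_{\tau\le n}]}{(\eps n)^2}=O(n^{1-p}).
\]
For $n\ge2K$, each such segment of the box has $K$ disjoint translates in the box, shifted by $0,\dots,K-1$ units in one perpendicular direction. They are all slow with probability $O(n^{-K(p-1)})=o(n^{-2d})$. So with high probability every such segment has a translate that is not slow, and its endpoints are then at $\T_n$-distance at most $3\eps n$.

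Any two vertices with $|v-w|\le\delta n$ are joined in the box by $d$ such segments. Hence $\Pb(\Reg(\delta,3d\eps))\to1$, which proves (ii) since $\eps$ is arbitrary.
\end{proof}

\end{document}
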